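\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prot}{\mathcal{P}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Term}{\mathrm{Term}}
\newcommand{\done}{\mathit{done}}
\title{Fair Termination of Probabilistic Populations over General Topologies:
Cutoffs and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether finite-state probabilistic agents,
interacting in pairs along the links of a network, terminate with probability
one on every network of a given infinite class. The scheduler is random or, if
every move may idle, an arbitrary finitary-fair adversary. The problem is
decidable on cliques and undecidable on lines. Leng\'al, Lin, Majumdar and
R\"ummer asked how to handle more complex topologies. Our main result is a
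computable cutoff for all topologies that exclude two explicit patterns. These
include threshold graphs, complete multipartite graphs, and cliques with an
arbitrary sparse set of broken links. Together with a matching undecidability
theorem, it determines exactly when the problem is decidable on a decidable
hereditary class that is sparse, co-sparse, or of bounded clique-width, and on
every decidable hereditary class if rules may also test for non-adjacency. The
proof combines a structure theorem for the excluded patterns with a theorem that
transfers non-termination to a symmetric completion of the network.
\end{abstract}

\section{Introduction}

A probabilistic population consists of finite-state agents placed on the nodes
of a \emph{topology}. A \emph{scheduler} repeatedly chooses an agent, which then
interacts with a random neighbour. Population protocols \cite{AADFP06}, token
protocols such as Herman's \cite{Her90}, and models of genetic drift have this
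form. The basic liveness question is whether the population \emph{almost surely
terminates}. For one topology this is finite-state model checking. The
parameterized problem asks it for all members of an infinite class of topologies.

On cliques the agents are interchangeable, so a configuration is a vector of
counts and the problem is decidable by Petri net methods \cite{EGLM17,JL24}. On
lines the agents can simulate a Turing machine, in the manner of \cite{AK86}.
For lines and rings, Lin and R\"ummer \cite{LR16} gave a sound but incomplete
method based on regular model checking, and Leng\'al, Lin, Majumdar and R\"ummer
\cite{LLMR17} extended it to Alur and Henzinger's finitary fairness \cite{AH98}.
The latter paper closes by asking how termination and fair termination can be
handled over more complex topologies.

\emph{Over which classes of topologies can fair termination be decided?}
One might expect decidability to stop where agents stop being interchangeable.
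We show that this is the right answer for sparse classes, where it rules out
grids, and the wrong answer for dense ones. For example, termination is decidable
on the class of cliques from which an arbitrary planar set of links has been
removed. Its members need have no symmetry at all. The class also has unbounded
clique-width and is not well-quasi-ordered by induced subgraphs.

\smallskip\noindent\textbf{Contributions.}
We use three patterns, defined in Section~\ref{sec:patterns}. A \emph{galaxy} is
a family of large stars. A \emph{spiral} is a long path that boundedly many
colours make acyclic. A \emph{cascade} is a long sequence of large layers joined
by triangular adjacency matrices. A class is \emph{tame} if it excludes some
galaxy and some cascade. Our results are as follows.
\begin{enumerate}
\item Tame classes have computable cutoffs, for all protocols and all Presburger
initial and final conditions (Theorem~\ref{th:cutoff}).
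\item Termination is undecidable on every class with unbounded galaxies or
spirals (Theorem~\ref{th:undec}).
\item These two results meet on hereditary classes that are sparse, co-sparse, of
bounded clique-width, or equipped with non-adjacency tests
(Theorem~\ref{th:dich}). A sparse hereditary class with decidable membership is on
the decidable side iff it has bounded vertex integrity.
\end{enumerate}
The results hold under the random scheduler for all protocols. They hold under
finitary-fair adversaries for protocols in which every move may idle, as in the
Herman and Moran models of \cite{LLMR17}. We do not classify all hereditary
classes; the remaining case is stated at the end of the paper.

\smallskip\noindent\textbf{Related work.}
The closest decidability results are those of Esparza, Ganty, Leroux and Majumdar
for population protocols on cliques \cite{EGLM17}, and of Jan\v{c}ar and Leroux
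for the home-space problem of Petri nets \cite{JL24}, which we use. Verification
is undecidable when agents can compare data for equality \cite{BGKMWW24} or are
linearly ordered \cite{BCCGMV26}. These settings contain galaxies and spirals,
respectively. Our reductions adapt the idea of \cite{BGKMWW24} that a false zero
test should leave evidence which is found later. Other work on topologies treats
non-probabilistic systems: rendezvous networks \cite{AKRSV18}, ad hoc networks
\cite{DSZ10}, and networks given by graph grammars \cite{BISV25,ISV25}. Lasota
\cite{Las16} conjectured a dichotomy of a similar spirit for Petri nets with data.

Our templates are the cellular structures of model theory (see \cite{BL19}).
Cascades are a one-sided variant of the patterns of Brignall and Cocks
\cite{BC23}, used in \cite{DMT26} to study induced subgraphs. Agents observe only
the presence of links, so we work with non-induced subgraphs, and complements of
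matchings are harmless. We also borrow existentially closed structures from
positive logic \cite{BP07}, and the combination of minimax and $\varepsilon$-nets
from the $(p,q)$-theorems \cite{AK92,Mat04}.

\section{Preliminaries}

\noindent\textbf{Structures}:
We write $[n]=\{1,\dots,n\}$. Fix a finite set $\Sigma$ of \emph{link types} with
an involution $E\mapsto E^{-1}$. A \emph{structure} $G$ has a countable set $V(G)$
of nodes and an irreflexive binary relation for each $E\in\Sigma$, where $E^{-1}$
is the converse of $E$. If $E(x,y)$ holds, then $(x,E,y)$ is a \emph{link}.
Undirected graphs are the case $|\Sigma|=1$. The substructure induced by $X$ is
$G[X]$. A \emph{topology} is a finite connected structure with at least two
nodes. A class of topologies is \emph{hereditary} if it contains every topology
induced in one of its members.

A \emph{labelled} structure assigns to each node a label from a finite set. A
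\emph{monomorphism} is an injective map that preserves labels and links. We write
$H\le G$ if there is one from $H$ to $G$. An \emph{embedding} also preserves the
absence of links.

\smallskip\noindent\textbf{Petri nets}:
We use the following facts. Presburger sets are given by formulas.
\begin{description}
\item[(P1)] Given a Petri net and a Presburger set $X$ of pairs of markings, it is
decidable whether $m\to^*m'$ for some $(m,m')\in X$. (This reduces to
reachability \cite{Mayr84} by keeping a frozen copy of $m$.)
\item[(P2)] Mutual reachability in a Petri net is effectively Presburger
\cite{Ler22}.
\item[(P3)] Given a Petri net and Presburger sets $X,Y$, it is decidable whether
every marking reachable from $X$ can reach $Y$ \cite{JL24}.
\item[(P4)] The minimal elements of an upward-closed $U\subseteq\N^n$ are
computable if one can decide whether $U$ meets a given Presburger set \cite{VJ85}.
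\item[(P5)] For a Presburger congruence $\equiv$ on $(\N^n,+)$ one can compute
finitely many \emph{generators} $(a,b)$ such that $x\equiv y$ iff $x$ can be
turned into $y$ by steps $a+v\leftrightarrow b+v$.
\end{description}
For (P5), take the componentwise minimal pairs with $a\equiv b$ and
$a>_{\rm lex}b$. They form a finite Presburger set, and they rewrite each vector
to the lexicographically least one in its class.

\smallskip\noindent\textbf{Set systems}:
A set system of VC-dimension at most $h$ induces at most $(m+1)^h$ subsets on any
$m$ points (Sauer--Shelah). If it is finite and some distribution gives each of
its sets probability at least $\varepsilon$, then all its sets can be hit by a
number of points computable from $h$ and $\varepsilon$ (the $\varepsilon$-net
theorem \cite{HW87}).

\section{Population Models over General Topologies}

In this section we define the model, relate it to finitary fairness, and state
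the main theorems.

\subsection{Protocols}

A \emph{protocol} is a tuple $\Prot=(Q,\delta,I,F)$. Here $Q$ is a finite set of
states, $\delta$ maps each $(p,E,q)\in Q\times\Sigma\times Q$ to a rational
distribution on $Q^2$, and $I,F\subseteq\N^Q$ are Presburger sets. A
\emph{configuration} of $G$ is a map $c:V(G)\to Q$. For finite $G$ it is
\emph{initial} or \emph{final} if its vector of state counts lies in $I$ or $F$,
respectively. A \emph{step} selects a link $(x,E,y)$ and replaces $(c(x),c(y))$ by
a pair in the support of $\delta(c(x),E,c(y))$. A \emph{run} is a finite sequence
of steps. State-preserving monomorphisms carry runs to runs. A configuration $c$
is \emph{bottom} if every run from $c$ can be continued back to $c$.

We say that $\Prot$ \emph{terminates} on a topology if every configuration
reachable from an initial one can reach a final one. Otherwise $\Prot$
\emph{fails} on it. The problem $\Term(\Cl)$ asks whether a given protocol
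terminates on all topologies in $\Cl$.

\subsection{Finitary Fairness}

In each move a scheduler, which sees the history, chooses a node $x$. A link
$(x,E,y)$ is drawn uniformly, and the new states are drawn from $\delta$. The
\emph{random} scheduler chooses $x$ uniformly. A scheduler is \emph{finitary-fair}
if, for some $k$, it chooses every node during any $k$ consecutive moves of any
execution. A protocol is \emph{lazy} if $(p,q)$ always lies in the support of
$\delta(p,E,q)$.

\begin{proposition}\label{prop:fair}
$\Prot$ terminates on $G$ iff, from every initial configuration, the random
scheduler almost surely visits final configurations infinitely often. If $\Prot$
is lazy, this holds iff every finitary-fair scheduler does so.
\end{proposition}
\begin{proof}
After any history, the random scheduler follows a given run of length $L$ with
probability bounded away from zero. For lazy $\Prot$, so does a finitary-fair
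scheduler with bound $k$, within $kL$ moves: the moves idle until the node that
initiates the next step is chosen. If $\Prot$ terminates, apply this to shortest
runs to final configurations. If $\Prot$ fails, apply it, for the random or the
round-robin scheduler, to a run into a configuration that cannot reach a final
one. \qed
\end{proof}
When the final configurations are closed under steps, visiting them infinitely
often is the same as reaching them. We then obtain almost-sure termination as in
\cite{LLMR17}.

\begin{example}
In Herman's protocol on a graph, a chosen token holder either keeps its token or
passes it to its partner, and tokens that meet merge. Take $I$ to be ``at least
one token'' and $F$ to be ``exactly one token''. In the Moran process, a chosen
agent either idles or copies its type to its partner, and $F$ is ``only one type
is present''. Both protocols are lazy and have closed final sets.
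\end{example}

\subsection{Three Patterns}\label{sec:patterns}

In each pattern below, the listed nodes are distinct, and links that are not
mentioned are arbitrary.
\begin{itemize}
\item A \emph{galaxy} of order $n$ consists of a type $E$ and nodes $a_i,b_{ij}$
($i,j\in[n]$) such that $E(a_{i'},b_{ij})$ iff $i'=i$.
\item A \emph{cascade} of order $n$ consists of types $E_1,\dots,E_{n-1}$ and nodes
$v_a^i$ ($a,i\in[n]$) such that, for all $a<n$, we have $E_a(v_a^i,v_{a+1}^i)$ for
all $i$, and $\neg E_a(v_a^j,v_{a+1}^i)$ for all $i<j$.
\item An \emph{$m$-spiral} of length $n$ consists of nodes $v_1,\dots,v_n$, a
colouring $\kappa$ of them by $[m]$, and a set
$\Theta\subseteq[m]\times\Sigma\times[m]$. A link $(x,E,y)$ between coloured nodes
is a \emph{$\Theta$-link} if $(\kappa(x),E,\kappa(y))\in\Theta$. We require a
$\Theta$-link from $v_i$ to $v_{i+1}$ for all $i<n$, and none from $v_j$ to $v_i$
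for $i<j$.
\end{itemize}
A structure is \emph{$d$-tame} if it contains no galaxy and no cascade of order
$d$; we always take $d\ge2$. A class is \emph{tame} if all its members are
$d$-tame for one $d$. It \emph{has galaxies} if galaxies of all orders occur in its
members. It \emph{has spirals} if, for one $m$, $m$-spirals of all lengths occur
in its members.

\begin{example}\label{ex:classes}
An induced path is a $3$-spiral, so lines, rings and grids have spirals. Trees of
radius two have galaxies.

Complete multipartite graphs are $3$-tame. Indeed, either pattern of order $3$
contains two adjacent nodes joined by three consecutive non-edges, whereas
non-adjacency is transitive. Threshold graphs, where nodes are adjacent iff their
real weights have a nonnegative sum, are also $3$-tame. Their neighbourhoods are
nested, and the weights of $v_2^i$ in a cascade would have to both increase and
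decrease with $i$. Finally, the complement of a graph without a $K_{t,t}$ subgraph
is $2t$-tame, since either pattern of order $2t$ contains two disjoint $t$-sets
with no edge between them.
\end{example}

\begin{theorem}[Cutoff]\label{th:cutoff}
Given $d$ and $\Prot$, one can compute $N$ such that every $d$-tame topology on
which $\Prot$ fails has an induced topology with at most $N$ nodes on which
$\Prot$ fails. Hence $\Term(\Cl)$ is decidable for every tame hereditary class
$\Cl$ with decidable membership.
\end{theorem}

\begin{theorem}[Undecidability]\label{th:undec}
If $\Cl$ has galaxies or spirals, then $\Term(\Cl)$ is undecidable, even for lazy
protocols with one initial state and a closed final set.
\end{theorem}

\begin{theorem}[Dichotomy]\label{th:dich}
Let $\Cl$ be a hereditary class with decidable membership that satisfies one of
the following conditions.
\begin{enumerate}
\item[(a)] $\Cl$ is \emph{sparse}: for some $t$, the underlying graphs have no
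$K_{t,t}$ subgraph.
\item[(b)] $\Cl$ is \emph{co-sparse}: for some $t$, any two disjoint $t$-sets of
nodes are joined by links of every type.
\item[(c)] $\Cl$ has bounded clique-width.
\item[(d)] $\Cl$ has \emph{non-adjacency tests}: for each $E\in\Sigma$ there is
$\bar E\in\Sigma$ that holds on exactly those pairs of distinct nodes on which $E$
does not.
\end{enumerate}
Then $\Term(\Cl)$ is decidable iff $\Cl$ has neither galaxies nor spirals iff
$\Cl$ is tame. In case (a), this holds iff $\Cl$ has \emph{bounded vertex
integrity}: for some $s$, each member falls into components of size at most $s$
after at most $s$ nodes are deleted.
\end{theorem}

\section{Templates: A Symbolic Framework}

In this section we show that tame structures can be completed to symmetric ones.

A \emph{template} $T$ is a labelled structure $T^\omega$, partitioned into a finite
\emph{core} and copies $1,2,\dots$ of a finite \emph{petal}, such that every
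permutation of the copies that fixes the core is an automorphism. We write $T^n$
for the substructure induced by the core and the first $n$ petals. The template is
determined by $T^2$. The \emph{position} of a node is the element of the core or of
the petal that it represents. Links between nodes that share no petal depend only
on positions.

We say that $T$ \emph{sandwiches} $G$ \emph{at depth} $n$ if, after renaming nodes,
\[ T^n\ \subseteq\ G\ \subseteq\ T^\omega, \]
where the inclusions apply to labelled nodes and to links. Then $T^n$ is an induced
substructure of $G$.

\begin{theorem}[Sandwich]\label{th:sandwich}
Given $d$, a finite label set, and a computable function $f$ from templates to
$\N$, one can compute finitely many templates such that every finite $d$-tame
labelled structure is sandwiched at depth $f(T)$ by some $T$ among them.
\end{theorem}

\subsection{Homogeneous Sequences}

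A sequence of tuples $x^1,x^2,\dots$ over a common finite set of coordinates is
\emph{homogeneous} if all nodes $x^i_a$ are distinct, the label of $x^i_a$ depends
only on $a$, and the truth of $E(x^i_a,x^j_b)$ depends only on $E,a,b$ and on
whether $i<j$, $i=j$ or $i>j$. We denote these truth values by $E^<(a,b)$,
$E^=(a,b)$ and $E^>(a,b)$.

There is an \emph{arrow} $a\to b$ of type $E$ if $E^=(a,b)$ and $\neg E^>(a,b)$. It
is \emph{strict} if $E^<(a,b)$, and \emph{tight} otherwise. The reverse of a tight
arrow is a tight arrow of type $E^{-1}$. A \emph{block} is a strongly connected
component of the graph of arrows. From now on let $D=(|\Sigma|d)^d$.

\begin{lemma}\label{lm:blocks}
In a homogeneous sequence of length at least $d^2$ in a $d$-tame structure, every
simple path of arrows has fewer than $d$ coordinates, no strict arrow lies inside
a block, and every block has at most $D$ coordinates.
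\end{lemma}
\begin{proof}
A simple path with $d$ coordinates gives a cascade of order $d$. Suppose that
$a_1\to\dots\to a_m\to a_1$ is a simple cycle whose last arrow is strict. For
$i\in[d]$, put $j=(i-1)d+1$ and let $v_1^i,\dots,v_d^i$ be the first $d$ nodes of
$x^j_{a_1},\dots,x^j_{a_m},x^{j+1}_{a_1},\dots$. These nodes again form a cascade.
So all arrows in a block are tight. A coordinate with $d$ outgoing tight arrows of
one type gives a galaxy of order $d$. Hence a block has degree below $|\Sigma|d$
and diameter below $d$. \qed
\end{proof}

An infinite homogeneous sequence \emph{converges} if $E(x^j_a,s)$ is eventually
constant in $j$, for all $E,a$ and all nodes $s$. We write $E(x^\infty_a,s)$ for the
limit. A convergent sequence is a \emph{sink} if
\[ E(x^j_a,s)\ \text{ implies }\ E(x^\infty_a,s)
\qquad\text{for all $j,E,a$ and all $s$ outside $x^j$.} \]
A \emph{thread} is an infinite sequence of distinct nodes. Its \emph{rank} is the
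largest number of coordinates on a simple path of arrows that starts at a
subsequence of the thread, in any infinite homogeneous sequence. In a $d$-tame
structure, ranks are below $d$.

\begin{lemma}\label{lm:sink}
In a $d$-tame labelled structure, every thread has a subsequence that is a
coordinate of a homogeneous sequence $x$ with at most $D$ coordinates, such that
either $x$ is a sink, or $x$ has a homogeneous extension with a strict arrow from
$x$ to a new coordinate of smaller rank than the given thread. In particular, an
infinite $d$-tame labelled structure has a sink with between $1$ and $D$
coordinates.
\end{lemma}
\begin{proof}
Consider the infinite homogeneous sequences that form a single block and have a
subsequence of the thread as a coordinate. They exist by Ramsey's theorem. By
Lemma~\ref{lm:blocks} we can take one, $x$, with the most coordinates. After
diagonalization, $x$ converges. If the sink condition fails for only finitely many
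$j$, we drop these.

Otherwise there are $E,a$ and, for infinitely many $j$, a node $s^j$ outside $x^j$
with $E(x^j_a,s^j)$ and $\neg E(x^\infty_a,s^j)$. Each node occurs as $s^j$ only
finitely often. So we can pass to a subsequence on which $(x^j,s^j)$ is homogeneous
and $\neg E(x^j_a,s^i)$ for $i<j$. The new coordinate $b$ receives an arrow
$a\to b$, which is strict by the maximality of $x$.

Now take a sequence that witnesses the rank of $b$, and join it to $x$ on their
common indices. On a subsequence, any two coordinates coincide or share no node,
and the result is homogeneous once equal coordinates are identified. The witnessing
path from $b$ avoids the coordinates of $x$, since otherwise $a\to b$ would lie in a
block. It can therefore be prolonged backwards to the given thread, which has
larger rank. For the last claim, take a thread of least rank. \qed
\end{proof}

\subsection{Limits Are Templates}

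Let $M$ be an infinite $d$-tame labelled structure. Let $\KK$ be the class of
structures whose finite induced substructures all embed in $M$. Call $M^*\in\KK$
\emph{closed} if, for every monomorphism $\theta:M^*\to M'\in\KK$ and every finite
$X\subseteq V(M')$, there is a monomorphism $\psi:M'[X]\to M^*$ with
$\psi(\theta(v))=v$ whenever $\theta(v)\in X$. Every such $\theta$ is then an
embedding.

\begin{lemma}\label{lm:closed}
$\KK$ has a closed member, and it is of the form $T^\omega$.
\end{lemma}
\begin{proof}
\emph{Existence.} We build a chain of monomorphisms $M=M_0\to M_1\to\cdots$ in
$\KK$. A task is a finite labelled structure $H$ with a partial map to some $M_i$.
Each task is treated at some stage $j\ge i$. If the map extends to a monomorphism
on $H$ after composition with some monomorphism $M_j\to M'\in\KK$, we put
$M_{j+1}=M'$; otherwise $M_{j+1}=M_j$. The links on any finite set stabilize along
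the chain, so the direct limit $M^*$ lies in $\KK$. It is closed because the task
$(M'[X],\theta^{-1})$ was treated successfully.

\emph{Sinks are exact.} Let $x$ be a sink in $M^*$, and fix $j$. Give the nodes of
$x^j$ the limit links to all nodes outside $x^j$. This only adds links. The result
is in $\KK$, since in any finite part we can replace $x^j$ by a late tuple $x^l$. As
$M^*$ is closed, nothing was added:
\begin{equation}\label{eq:exact}
E(x^j_a,s)\iff E(x^\infty_a,s)\qquad\text{for all $s$ outside $x^j$.}
\end{equation}

\emph{Every thread has a subsequence in a sink with at most $D$ coordinates.} We
use induction on the rank, and exclude the second case of Lemma~\ref{lm:sink}. In
that case, with a strict arrow $a\to b$, a subsequence of $b$ lies in a sink. We have
$E(x^i_a,x^\infty_b)$ for all $i$. By (\ref{eq:exact}), for fixed $j$ in the
subsequence, $E(x^i_a,x^j_b)$ holds for all but $D$ indices $i$. But it is false for
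all $i>j$.

\emph{The template.} Call two nodes \emph{near} if they have the same links to all
but at most $2D$ nodes. By (\ref{eq:exact}), every thread contains two near nodes. So
there are $w_1,\dots,w_r$ such that every node is near one of them. Partition the
nodes into finitely many classes according to their label, a chosen near $w_i$, and
their links to $w_1,\dots,w_r$; put each $w_i$ in a class of its own. For infinite
classes $X,Y$, the \emph{default} links from $X$ to $Y$ are the links from the $w_i$
chosen for $X$ to any node of $Y$. Each node deviates from the default towards at
most $2D$ nodes. By counting, some pair in $X\times Y$ deviates in neither
direction, so the default from $Y$ to $X$ is the converse of that from $X$ to $Y$.
The deviating pairs thus form an undirected graph $\Delta$ of degree at most $2D$ on
the union of the infinite classes.

Only finitely many nodes lie in components of $\Delta$ with more than $D$ nodes.
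Otherwise infinitely many of them form a coordinate of a sink $x$ with at most $D$
coordinates, and we may assume that each coordinate stays in one class. If $x^j_a$
had a $\Delta$-neighbour $s$ outside $x^j$, then by (\ref{eq:exact}) almost all
$x^l_a$ would be $\Delta$-neighbours of $s$. So $x^j$ is a union of components, a
contradiction.

Put the finite classes and the large components into the core. Sort the other
components by isomorphism type, respecting classes and links to the core. There are
finitely many types. Add to the core the components of those types that occur
finitely often. Group the rest into petals, each containing one component of each
remaining type. \qed
\end{proof}

\subsection{Back to Finite Structures}

\begin{lemma}\label{lm:local}
Given $d$, a label set and a template $T$, one can compute $N$ such that a finite
$d$-tame labelled structure $G$ satisfies $G\le T^\omega$ whenever all its induced
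substructures with fewer than $N$ nodes do.
\end{lemma}
\begin{proof}
A set of at most $D$ nodes has at most $p=(D|T^1|+1)^D$ monomorphisms into the
petals of $T^\omega$, up to permuting petals. We call these its \emph{placements}.
Put $\ell=(p+1)|T^1|$. Call a nonempty set $u$ of at most $D$ nodes
\emph{redundant} if, for every set $S$ of at most $\ell$ other nodes, some
monomorphism $G[u\cup S]\to G$ fixes $S$ and maps $u$ outside $u$. Having a
redundant set is a first-order property. Every infinite $d$-tame structure has one,
namely a tuple of a sink. By the compactness and L\"owenheim--Skolem theorems, so
does every $d$-tame structure with at least $N$ nodes, for some $N$. As $d$-tameness
is first-order, we can find $N$ by enumerating proofs.

Let $G$ be a smallest counterexample to the lemma. It has at least $N$ nodes, so it
has a redundant set $u$, and there is a monomorphism $\varphi:G-u\to T^\omega$. No
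placement $\pi$ of $u$ into unused petals extends $\varphi$. So each $\pi$ loses a
link between $u$ and some node $s_\pi\notin u$. Let $S$ consist of the nodes that
$\varphi$ sends to the core or to a petal containing some $\varphi(s_\pi)$. Then
$|S|\le\ell$; let $\psi$ be given by redundancy. On $u$, the map $\varphi\psi$ is a
placement $\pi$ into petals that do not contain $\varphi(s_\pi)$. It preserves all
links between $u$ and $s_\pi$, a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:sandwich}]
For a template $T$, put $n=f(T)$. Apply Lemma~\ref{lm:local} to the template whose
core is $T^n$, with its nodes labelled individually, and whose petals are the
remaining petals of $T$. Let $N$ be the resulting bound. Let $\sigma_T$ be the
first-order sentence saying: there is an induced copy of $T^n$ whose identification
with $T^n$ extends, over any $N$ further nodes, to a monomorphism into $T^\omega$. A
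finite $d$-tame model of $\sigma_T$ is sandwiched by $T$ at depth $n$.

Every countable $d$-tame labelled $M$ satisfies some $\sigma_T$. If $M$ is finite,
take $M$ as the core and an empty petal. Otherwise take the closed structure
$T^\omega$ of Lemma~\ref{lm:closed}. By compactness it embeds in a countable
elementary extension $\hat M$ of $M$. Since $\hat M\in\KK$, closedness shows that
$\hat M$ satisfies $\sigma_T$, and hence so does $M$. By compactness, $d$-tameness
implies a finite disjunction of sentences $\sigma_T$. We find one by enumerating
proofs. \qed
\end{proof}

\section{Handling Tame Topologies}

We now prove Theorem~\ref{th:cutoff}. Given a sandwich
$T^n\subseteq G\subseteq T^\omega$, we complete $G$ to $G'=T^\omega[V(G)]$, on which
agents can be counted. Every run of $G$ is a run of $G'$. The difficulty is that the
new links might let a failing configuration terminate, possibly by a run that
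involves every node. We show that this cannot happen from a bottom configuration,
provided $G$ was suitably labelled first. Fix $d$ and $\Prot$.

For a template $T$, let $\Net_T$ be the following Petri net. Its places are the pairs
$(A,s)$, where the \emph{shape} $A$ is a subset of the core or a nonempty subset of
the petal, and $s:A\to Q$. A configuration of a finite induced substructure of
$T^\omega$ gives a marking with one token for the core and one for each petal that
it meets. The marking determines the configuration up to permuting petals. A step
changes one or two tokens and keeps their shapes; these changes are the transitions
of $\Net_T$.

\subsection{A Bounded Set of Helpers}

\begin{lemma}\label{lm:helpers}
One can compute $k$ with the following property. Let $c$ be a configuration of a
finite $d$-tame structure, $u$ a set of at most $D$ nodes, and $s:u\to Q$. If some
run from $c$ to $c$ passes through the states $s$ on $u$, then so does such a run that
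involves at most $k$ nodes outside $u$.
\end{lemma}
\begin{proof}
Label the nodes by $c$. Label those of $u$ also by distinct numbers from $[D]$ and by
$s$. In a sandwich of depth at least $2$, uniquely labelled nodes lie in the core.
For a template $T$ with $u$ in its core, we can decide whether some $T^n$ has a run as
in the statement: add to $\Net_T$ a flag that records a visit to $s$, and use (P1).
Let $f(T)$ be the least such $n\ge2$, and let $f(T)=2$ in all other cases. Apply
Theorem~\ref{th:sandwich}. A run in $G$ is a run in $T^\omega$, so there is one in
$T^{f(T)}\subseteq G$. Let $k$ be the largest size of these finitely many structures
$T^{f(T)}$. \qed
\end{proof}

We next make the helpers independent of $u$. In a labelled structure $G$, call a link
$(x,E,y)$ \emph{private} if the $E$-links from nodes labelled like $x$ to nodes
labelled like $y$ form a matching. A family of disjoint sets is \emph{locked} if:
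\begin{itemize}
\item each member has distinctly labelled nodes and is connected by private links;
\item every node that has the label of a node of a member lies in an isomorphic
member.
\end{itemize}
By following private links, we see that any monomorphism from a member into $G$ maps
it onto an isomorphic member. Moreover, in a sandwich of depth at least $3$, a private
link cannot join the core to a petal, and it cannot have a counterpart between
different petals. So each member lies in the core or in a single petal.

\begin{lemma}\label{lm:reserve}
One can compute a finite label set $\Lambda$ with the following property. For every
finite $d$-tame structure $G$ and configuration $c$, there are a $\Lambda$-labelling
that determines $c$, a set $R$ of uniquely labelled nodes, and a locked partition of
$V(G)\setminus R$ into \emph{atoms} of at most $D$ nodes, such that:
\begin{description}
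\item[(R1)] the isomorphism between two isomorphic atoms preserves all links to $R$;
\item[(R2)] for every atom $u$ and set $S$ of at most $k$ nodes, there is a
monomorphism $G[u\cup S]\to G[u\cup R]$, with respect to the labelling by $c$, that
fixes $u$ pointwise.
\end{description}
\end{lemma}
\begin{proof}
A \emph{demand} of a set $u$ is a $Q$-labelled structure on $u$ and at most $k$ new
nodes. An \emph{occurrence} of it is the image of the new nodes under a monomorphism
into $(G,c)$ that fixes $u$. A \emph{fan} with \emph{kernel} $Z$ is a list of $D$
occurrences, not necessarily distinct, any two of which meet only inside $Z$. Let
$z(u,\pi)$ be the least size of a kernel of a fan for the demand $\pi$. It is at most
$k$ if $\pi$ occurs, and $\infty$ otherwise.

\smallskip\noindent\emph{Step 1: cells.}
In rounds $t=0,\dots,D$ we construct increasingly fine labellings $\lambda_t$, sets
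$K_t$ of uniquely labelled nodes, and locked partitions of $V(G)\setminus K_t$ into
\emph{cells}. The label of a node includes its state and all values $z(u,\cdot)$ of
its cell $u$. In round $0$, the cells are singletons and $K_0=\emptyset$.

Given $\lambda_t$, sandwich $G$ by a template $T$ at depth $\max(d^2,1+Dk)$, using
Theorem~\ref{th:sandwich}. Let $K_{t+1}\supseteq K_t$ be the core. Call a link of $G$
inside a petal \emph{rigid} if $T^\omega$ has no link of that type between the same
positions in different petals. The new cells are the components of
$V(G)\setminus K_{t+1}$ under rigid links. The petals of $T^{d^2}$ form a homogeneous
sequence in $G$, in which rigid links give tight arrows. So cells have at most $D$
nodes by Lemma~\ref{lm:blocks}. The label $\lambda_{t+1}(v)$ records $T$, the position
of $v$, the isomorphism type of its cell with positions, and the values $z$ of that
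cell. Rigid links become private, so the new cells are locked. The number of labels is
computably bounded.

Each old cell lies in $K_{t+1}$ or in one new cell. Call it \emph{settled} if it equals
a new cell. By induction, every cell of round $t$ is a disjoint union of settled cells
or has more than $t$ nodes. Indeed, a new cell is either a settled old cell or a union
of at least two old cells. Hence, with $K=K_D$, we can partition $V(G)\setminus K$
into settled cells. These are our atoms.

\smallskip\noindent\emph{Step 2: least kernels of atoms lie in $K$.}
Let $u$ be a settled cell of round $t$, and let $T$ be the template used to form round
$t+1$. Take a fan for a demand $\pi$ of $u$, with a least kernel $Z$. Move $u$ to the
first petal. Its image is a cell $u^*$ of round $t$ with the same labels. In each
occurrence, keep the core nodes and move the others, petal by petal, to petals reserved
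for that occurrence. All this fits in $T^{1+Dk}\subseteq G$. No rigid link leaves $u$,
so all links of each occurrence survive. We obtain a fan for $u^*$ with kernel
$Z\cap K_{t+1}$. Since $z(u^*,\pi)=z(u,\pi)=|Z|$, we have
$Z\subseteq K_{t+1}\subseteq K$.

\smallskip\noindent\emph{Step 3: atoms serve each other.}
For an atom $u$, let $W(u)$ consist of $K$, $u$, and a fan with kernel in $K$ for each
demand that occurs at $u$. Its size has a computable bound $w$. Say that a list of atoms
\emph{serves} $u$ if every demand that occurs at $u$ has an occurrence inside the union
of the sets $W(u')$ over the list. We claim that, for a computable $p$, every list of $p$
atoms has an entry that is served by the other entries.

This is clear if an atom is repeated. Otherwise write each $W(u)$ as a tuple, beginning
with $K$. By Ramsey's theorem, we find $\max(d^2,w)$ entries with the following
properties. The same demands occur at them. The atoms and fans occupy the same
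coordinates. The non-constant coordinates form a homogeneous sequence $x$, whose tuples
all have the same links to the constant coordinates.

Atoms are disjoint and connected by private links, so the coordinates of the atom lie in
one block $B$ of $x$. At most $D-1$ other coordinates belong to $B$. Kernels are constant,
so each fan has an occurrence that avoids $B$. Give the blocks distinct indices that
increase along arrows, and let $\iota(a)$ be the index of the block of $a$. The map
$x^1_a\mapsto x^{\iota(a)}_a$, fixing the constant coordinates, is a monomorphism. Indeed,
if $E^=(a,b)$ and $\iota(a)>\iota(b)$, then there is no arrow $a\to b$, so $E^>(a,b)$. The
case $\iota(a)<\iota(b)$ follows by taking converses. This map sends the first atom onto
the atom with the index of $B$. It sends the selected occurrences into the sets $W$ of other
entries. The claim follows.

\smallskip\noindent\emph{Step 4: the set $R$.}
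Draw $p$ atoms independently from any distribution $\mu$. By symmetry, the first is served
by the others with probability at least $1/p$. So some list of $p-1$ atoms serves a set of
$\mu$-measure at least $1/p$. By the minimax theorem, there is a distribution on such lists
under which every atom is served with probability at least $1/p$.

The $E$-neighbourhoods in $G$ have VC-dimension below $2d^2$. Otherwise split a shattered
set into $d$ groups of size $2d$, choose for each group a node whose neighbourhood cuts out
that group, and remove the chosen nodes from the groups; this gives a galaxy of order $d$.
Whether a given list serves $u$ depends only on the demands that occur at $u$, and on the
links and equalities between $u$ and at most $pw$ nodes. By Sauer--Shelah, the atoms
therefore induce only polynomially many subsets on any $m$ lists. Thus the sets
$\{\text{lists that serve }u\}$ have computably bounded VC-dimension. By the
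$\varepsilon$-net theorem, a computably bounded number of lists serve all atoms.

Let $R$ be the union of $K$ and all atoms that meet a set $W(u')$ of these lists, and keep the
other atoms. Then (R2) holds. Label the nodes of $R$ individually. Label a node of an atom
$u$ by $\lambda_D$ and by the isomorphism type of $(G[u\cup R],\lambda_D)$ with $R$ fixed
pointwise. Now the atoms are locked and (R1) holds. \qed
\end{proof}

\subsection{Transferring Non-termination}

\begin{lemma}[Transfer]\label{lm:transfer}
For every $\Lambda$-labelled template $T$ one can compute $n$ with the following property.
Let $c$ be a bottom configuration of a finite $d$-tame structure $G$, labelled as in
Lemma~\ref{lm:reserve}, and let $T^n\subseteq G\subseteq T^\omega$. Then every configuration
reachable from $c$ in $G'=T^\omega[V(G)]$ has the same state counts as some configuration
reachable from $c$ in $G$.
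\end{lemma}
\begin{proof}
We start with $n=3$ and increase $n$ finitely often. The set $R$ lies in the core. Since atoms
are locked, the petal has a partition into \emph{slots} such that the atoms of $G$ outside the
core are copies of slots. We call all copies of slots in $T^\omega$ atoms. The bounds below
depend only on $T$ and this partition, and we take the maximum over all partitions.

The labels extend $c$ to all of $T^\omega$. A set of nodes is \emph{at rest} if it has the states
given by $c$. The \emph{profile} of a configuration consists of the states of the core, and of a
vector that counts the atoms of each slot by their states. A profile, or a configuration or
marking with that profile, is \emph{$h$-resting} if the core is at rest and each slot has at
least $h$ atoms at rest. A profile is \emph{attained} if some configuration reachable from $c$ in
$G$ has it. It suffices to show that all profiles reachable from $c$ in $G'$ are attained.

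\smallskip\noindent\emph{Step 1: exchanging atoms.}
Let $g$ be $1$-resting and reachable from $c$ in $G$. Let $u,u'$ be atoms of $G$ of one slot,
where $u$ has states $s$ and $u'$ is at rest. As $c$ is bottom, some run from $c$ to $c$ passes
through $g$. By Lemma~\ref{lm:helpers} and (R2), there is a run $\rho_1\rho_2$ from $c$ to $c$
inside $G[u\cup R]$ in which $u$ has states $s$ after $\rho_1$. Starting from $g$, execute
$\rho_1$ on $u'\cup R$, which is possible by (R1). Then execute $\rho_2$ on $u\cup R$. This swaps
the states of $u$ and $u'$ and changes nothing else. With a resting atom as a buffer, we can swap
any two atoms of a slot. So every configuration of $G$ with the profile of $g$ is reachable from
$g$.

This gives a rule for replaying small runs.
\begin{quote}
$(*)$ Suppose that a run in $T^\omega$, on the core and some atoms from at most $n$ petals, leads
from profile $\alpha$ to profile $\beta$. Let $v$ be a vector of atom counts. If $\alpha+v$ is
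attained and $1$-resting, then $\beta+v$ is attained.
\end{quote}
Indeed, move the run into $T^n\subseteq G$, arrange its starting states there by exchanges, and
execute it.

\smallskip\noindent\emph{Step 2: reversibility in $T^\omega$.}
Restrict $\Net_T$ to the whole core and whole petals, and delete the place of the resting petal.
The resulting net describes the runs from $c$ in $T^\omega$. By (P3) we can decide whether all of
them can be continued back to $c$. If not, we find an irreversible run by search, using (P1), and
choose $n$ so that it fits in $T^n$. The hypothesis of the lemma is then impossible, since the run
could be reversed in $G\subseteq T^\omega$. So assume that all these runs are reversible.

For configurations of finite parts of $T^\omega$, write $g\sim g'$ if their extensions by $c$ are
mutually reachable in $T^\omega$, up to permuting petals. By (P2), this is an effectively Presburger
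equivalence on markings of $\Net_T$. It is preserved by adding the same petal tokens to both sides.
Every $g$ reachable from $c$ in $G'$ satisfies $g\sim c$.

\smallskip\noindent\emph{Step 3: resting profiles.}
We compute $h\ge1$ such that every $h$-resting configuration $g\sim c$ of $G'$ has an attained
profile. Consider the markings of $\Net_T$ that consist of the resting core and whole petals. Mutual
reachability on them is a Presburger congruence; compute its generators by (P5). Each generator is a
pair of mutually reachable configurations of some $T^m$, up to permuting petals, and we take
$n\ge m$. The profiles of the generators form a finite set $B$ of reversible rewriting rules on
vectors of atom counts. By (P2), they generate a Presburger congruence $\equiv_B$.

Write $x\approx y$ if $x+z\equiv_B y+z$ for some vector $z$ of resting atoms. This is again a
Presburger congruence. Compute its generators and a witness $z$ for each. Let $h\ge1$ exceed all
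entries of these witnesses, and take $n\ge h$. Let $r$ be the vector with $h$ resting atoms in each
slot.

The configurations $c$ and $g$ have count vectors $x+r$ and $y+r$, for some $x,y$. Since $g\sim c$,
they become mutually reachable when we complete the petals and add finitely many resting ones. Hence
$x\approx y$, and $x$ can be rewritten to $y$ by generators of $\approx$. After adding $r$, each of
these rewritings is a sequence of $B$-steps that leaves one resting atom of each slot untouched. So
$(*)$ applies to every $B$-step, and the profile of $g$ is attained.

\smallskip\noindent\emph{Step 4: arbitrary profiles.}
Consider the markings $m$ of $\Net_T$ that have one token for the whole core, and whose other shapes
are unions of slots. Let $U$ be the set of those $m$ for which some $h$-resting marking $e$ satisfies
$e\to^*m$ and $e\sim m$. For each fixed core token, $U$ is upward closed. By (P1), we can decide
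whether $U$ meets a given Presburger set. So by (P4) we can compute its minimal elements. Take $n$ at
least as large as their numbers of tokens.

Let $g$ be reachable from $c$ in $G'$. Its marking lies in $U$, as witnessed by $c$. Write this marking
as $m_0+v$, where $m_0$ is minimal and has witness $e_0$. Transitions preserve shapes, so $e_0+v$ is
the marking of a configuration $g_0$ of $G'$. It is $h$-resting, and $g_0\sim g\sim c$. By Step 3, its
profile is attained. Applying $(*)$ to the run $e_0\to^*m_0$ shows that the profile of $g$ is attained.
\qed
\end{proof}

\subsection{Computing the Cutoff}

\begin{proof}[of Theorem~\ref{th:cutoff}]
Whether a finite induced substructure of $T^\omega$ is connected depends only on its part of the core
and on the number of petals of each shape, counted up to $3$. To see this, add a petal of a shape that
occurs at least three times. The larger structure is a union of two overlapping copies of the smaller
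one. Conversely, a path that enters the new petal from $x$ and leaves it to $y$ can be diverted through
an old petal of that shape containing neither $x$ nor $y$.

Hence the markings of initial configurations of topologies induced in $T^\omega$ form a Presburger set.
By (P3), we can decide whether $\Prot$ fails on one of these topologies. If it does, we find one by
search. Let $f(T)$ be at least the bound of Lemma~\ref{lm:transfer}, and large enough that $T^{f(T)}$
contains the topology found, if any. Apply Theorem~\ref{th:sandwich} to $d$, $\Lambda$ and $f$. Let $N$
be the largest size of $T^{f(T)}$ over the resulting templates.

Suppose that $\Prot$ fails on a $d$-tame topology $G$. Then an initial configuration reaches a bottom
configuration $c$ that cannot reach a final one. Label $G$ by Lemma~\ref{lm:reserve}, and sandwich it at
depth $f(T)$ by one of our templates $T$. The run to $c$ also exists in the topology
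$G'=T^\omega[V(G)]$. By Lemma~\ref{lm:transfer}, $c$ cannot reach a final configuration in $G'$. So
$\Prot$ fails on $G'$, and hence on a topology induced in $T^{f(T)}$. That topology is induced in $G$ and
has at most $N$ nodes. \qed
\end{proof}

\section{The Limits of Decidability}

\subsection{Galaxies and Spirals}

The class $\Cl$ may contain arbitrary topologies besides those with the pattern. Our reduction must
therefore be sound on every topology.

\begin{proof}[of Theorem~\ref{th:undec}]
Let $\mathcal M$ be a deterministic two-counter machine that starts with empty counters and empties them
before halting. We construct a protocol that terminates on all topologies if $\mathcal M$ does not halt,
and fails on a member of $\Cl$ if it does.

\smallskip\noindent\emph{Pebble programs.}
We first describe a nondeterministic finite-state program with finitely many pebbles. Nodes carry marks
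from a finite set and are initially blank. The program can put a pebble on any node, slide it along a link
of a given type, compare the places of two pebbles, and read or write the mark under a pebble.

In its first phase the program simulates $\mathcal M$, guessing the outcome of each zero test, and it may
\emph{stop} at any time. If the simulation halts, the program enters a checking phase. There it changes no
marks, may restart its check at any time, and stops only on finding an error. In both simulations below,
an increment marks a node as \emph{open} for its counter, and a decrement marks such a node as
\emph{closed}. A remaining open node is an error. If every open node gets closed, with no zero test of its
counter in between, then the simulated computation is correct.

For galaxies we may fix the type $E$. Each counter keeps a pebble on a node marked as a \emph{centre}.
Initially, and at each guessed zero, it chooses a blank node as its new centre. An increment opens a blank
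$E$-successor of the current centre. A decrement closes an open $E$-successor of the current centre. The
second kind of error is a closed node that is an $E$-successor of two centres. If there is no error, every
node was opened and closed from the same centre, so the computation is correct. Conversely, a correct
halting computation can be carried out without errors inside a large galaxy.

For spirals we may fix $m$ and $\Theta$. The program colours a starting node. At each increment it slides a
\emph{head} pebble to a blank node, opens it, and colours it so that the link just used is a $\Theta$-link.
Each counter has a pebble that is placed on the head initially and at each guessed zero. A decrement walks
a spare pebble from there along at least one $\Theta$-link, to a node that is open for this counter, and
closes it. The second kind of error is a cycle of $\Theta$-links, which can be found with two pebbles. The
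coloured nodes form a $\Theta$-path in the order of their colouring. So if there is no cycle, every
$\Theta$-link leads to a later node, and each decrement closes a node opened since the last zero test. Thus
an error-free computation is correct. Conversely, a correct halting computation can be carried out without
errors along a long spiral.

\smallskip\noindent\emph{The protocol.}
A state records a mark, a set of pebbles, and at most one token. Initially every node is blank and holds a
\emph{candidate} token. Any token may always move to a neighbour without a token. Adjacent candidates may
merge. A candidate may become a \emph{controller}, which starts with all pebbles and executes the program by
walking between them. A controller may produce the state $\done$ if its program stops or if it is adjacent to
another token. The state $\done$ is permanent and spreads along all links. The final configuration has
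$\done$ everywhere. All permitted outcomes of an interaction, including idling, are equally likely.

If $\mathcal M$ halts, take a member of $\Cl$ with a large pattern. Merge all candidates and carry out the
correct simulation. After that, $\done$ is unreachable. Conversely, suppose that a reachable configuration of
any topology cannot reach $\done$. It contains a token. It contains no candidate, since a candidate could
become a controller and stop. It contains only one controller, since two could meet. Controllers disappear
only through $\done$, so there has only ever been one. It must be in its checking phase, with no error to
find. Hence $\mathcal M$ halts. \qed
\end{proof}

\subsection{The Dichotomy}

\begin{proof}[of Theorem~\ref{th:dich}]
By Theorems~\ref{th:cutoff} and~\ref{th:undec}, for the equivalences it suffices to show that a class with
neither galaxies nor spirals is tame. Co-sparse classes are tame as in Example~\ref{ex:classes}. In the other
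cases, suppose that $\Cl$ has neither galaxies nor spirals, but contains cascades of all orders.

By Ramsey's theorem, for every $n$ we can fix truth values $E^<,E^=,E^>$ on the coordinates $[n]$, with arrows
$1\to2\to\dots\to n$, that are realized by arbitrarily long homogeneous sequences $x$ in members of $\Cl$.
Call $a$ and $a'$ \emph{alike} if $E^<(a,\cdot)=E^<(a',\cdot)$ and $E^>(a,\cdot)=E^>(a',\cdot)$ for all $E$.
By taking converses, alike coordinates are also interchangeable in the second argument. We first bound the
number of classes of alike coordinates by some $r$ independent of $n$.

In case (a), all values $E^<$ and $E^>$ are false, so $r=1$.

In case (c), we use the following consequence of bounded clique-width, obtained by choosing a balanced
subexpression. There is $w$ such that every set $X$ of at least two nodes admits a bipartition of the
topology in which each side contains at least a third of $X$, and the nodes of each side have at most $w$
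different link patterns towards the other side. Apply this to the nodes $x^i_1$ of a sequence of length more
than $6wn$. Fix $a$ and a side, and consider those $i$ for which $x^i_a$ lies on this side and $x^i_{a+1}$ does
not. By the arrow $a\to a+1$, these nodes $x^i_a$ have different link patterns. So at most $2wn$ tuples are
split, and each side contains a whole tuple. The links between two such tuples determine $E^<$ and $E^>$, so
we can take $r=w^2$.

In case (d), suppose first that $E^<(a,b)\ne E^>(a,b)$ for some $E,a,b$. Replacing $E$ by $\bar E$ if
necessary, we may assume that $E^<(a,b)$ is true. Then $x^1_a,x^2_b,x^3_a,\dots$ is a $2$-spiral with
$\Theta=\{(1,E,2),(2,\bar E^{-1},1)\}$, of any length. So $E^<=E^>$. If the number of classes were unbounded,
some matrices $E^<$ would have unboundedly many distinct rows. Such matrices contain, after permuting rows and
columns, arbitrarily large identity matrices, complements of identity matrices, or triangular matrices
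\cite{DOOV96}. Let $a_i$ and $b_i$ be the rows and columns. In the first two cases, the centres $x^1_{a_i}$ and
the leaves $x^j_{b_i}$ with $j\ge2$ form a galaxy for $E$ or $\bar E$. In the third case $E^<(a_i,b_j)$ holds
iff $i\le j$, and $x^1_{a_1},x^2_{b_1},x^1_{a_2},x^2_{b_2},\dots$ is a $2$-spiral with the same $\Theta$. So $r$
exists.

We now find spirals. Suppose that, for some $n$, an arrow $a\to a+1$ of the path is strict, of type $E$, and
some $b>a$ is alike $a$. Then $E^<(b,a+1)$ and $\neg E^>(b,a+1)$. Consider
\[ x^1_{a+1},\dots,x^1_b,\ x^2_{a+1},\dots,x^2_b,\ \dots. \]
Colour each node by its coordinate and the parity of its tuple. Let $\Theta$ describe the links given by the
arrows of the path and the $E$-links between successive tuples. No $\Theta$-link leads backwards, so we have
$2n$-spirals of every length, a contradiction.

Hence, for every $n$, at most $r$ arrows of the path are strict. The graph of tight arrows therefore has
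arbitrarily large components as $n$ grows. Its degree is bounded, because $\Cl$ has no galaxies. So it has
arbitrarily long induced paths $a_1,a_2,\dots$. Colour $x^1_{a_i}$ by the class of $a_i$ and by $i\bmod3$, and
let $\Theta$ describe the tight arrows along this path. The values $E^<$ and $E^>$ depend only on classes, so
every $\Theta$-link from $x^1_{a_i}$ to $x^1_{a_j}$ comes from a tight arrow. Thus $j=i\pm1$, and the colours
force $j=i+1$. We have $3r$-spirals of every length, a contradiction.

Finally, let $\Cl$ be sparse. If it is tame, apply Theorem~\ref{th:sandwich} at depth $2t$. A link between
different petals would give a $K_{t,t}$ in $T^{2t}$. So deleting the core leaves components that lie inside
petals. Conversely, a galaxy or cascade of order $s+1$ contains $s+1$ disjoint connected sets with more than $s$
nodes each. So bounded vertex integrity implies tameness. \qed
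\end{proof}

\smallskip\noindent\emph{Future work.}
Theorems~\ref{th:cutoff} and~\ref{th:undec} leave open the hereditary classes that contain cascades of all orders
but have neither galaxies nor spirals. By Theorem~\ref{th:dich}, such a class has unbounded clique-width and is
neither sparse nor co-sparse. We do not know whether termination is always decidable there. We have also not
treated adversarial schedulers for protocols that are not lazy, or stabilization to a set that is not closed
under steps. Finally, our cutoff is obtained by proof search and Petri net reachability, and we have no explicit
bound on it.

\end{document}
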